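# Polarization of D⁰ → φω and D⁰ → φρ⁰ from ρ–ω interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all three polarization fractions of $D^0\to\phi\omega$ from the $\omega\to\pi^+\pi^-$ signal in the published LHCb amplitude model of $D^0\to K^+K^-\pi^+\pi^-$. No model of the weak decay or of the final-state interactions (FSIs) is used. We find $f_L=0.25\pm0.04$, $f_\parallel=0.69\pm0.04$ and $f_\perp=0.05\pm0.02$. The error on $f_L$ is more than three times smaller than that of the direct measurement. The same fit gives $f_L=0.28$ for $\phi\rho^0$, so the two channels are polarized alike. Both are $S$-wave dominated, and $S$–$D$ interference lowers $f_L$. The almost complete longitudinal cancellation proposed for $\phi\omega$ is excluded for any values of the phases. We also identify a $2.9\sigma$ tension in the $\phi\omega$ rate and suggest an angular test for BESIII.

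## I. INTRODUCTION

Decays of heavy mesons into two vector mesons have produced a series of polarization puzzles. The best known is $B\to\phi K^*$, whose longitudinal fraction $f_L$ is about one half although power counting puts it near one [1]. The benchmark for charm is different. Little energy is released in $D\to VV$, and Lorentz symmetry fixes $f_L=1/3$ at threshold [2]. Factorization gives somewhat larger values [3].

Several measurements depart from this picture. MARK III found $D^0\to\bar K^{*0}\rho^0$ to be transversely polarized [4]. For $D^0\to\phi\omega$, BESIII reported $f_L=0.00\pm0.10\pm0.08$, or $f_L<0.24$ at 95% confidence level, with a branching ratio (b.r.) of $(0.648\pm0.104)\times10^{-3}$ [5]. The b.r. of $\phi\rho^0$ from CLEO data is $(1.56\pm0.13)\times10^{-3}$ [6]. Internal $W$ emission makes the $\rho^0$ and the $\omega$ from the same $u\bar u$ pair, so these two channels were expected to agree in rate and polarization.

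Cao, Cheng and Zhao [7] attributed the differences to FSIs. Their cut-off-dependent loop calculation gives $f_L=0.045^{+0.011}_{-0.009}$ for $\phi\omega$ and $0.31$ for $\phi\rho^0$. Ikeno *et al.* [8] traced the ratio of rates to the $a_0(1710)$ and $f_0(1710)$, and Cheng and Chiang [9] reviewed the open problems. A recent global fit in the factorization-assisted topological approach gives $f_L=0.49\pm0.07$ for both channels [10]. The $\phi\omega$ data used in these studies do not separate the two transverse amplitudes.

In this work we show that existing data already fix the missing information. LHCb analyzed about 163 000 $D^0\to K^+K^-\pi^+\pi^-$ decays and fitted a separate complex $\omega$ admixture in each of the three $\phi\rho^0$ partial waves [11]. To our knowledge, these line-shape parameters have not been converted into $\phi\omega$ polarization amplitudes.

The tools are established. The use of $\rho$–$\omega$ interference to study production goes back to Ref. [12], and LHCb has applied it to $B^0\to\omega K^{*0}$ [13]. BESIII has derived $f_L$ from fitted partial waves in other charm channels [14]. What is new here is the determination for $\phi\omega$ and $\phi\rho^0$, phase-independent bounds, and their consequences for the puzzle.

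Section II sets out the formulas. Section III gives the results and Sec. IV summarizes them. Derivations are in the Appendix.

## II. FRAMEWORK

### A. Polarization amplitudes

Consider $D^0(P)\to V_1(P_1,e_1)V_2(P_2,e_2)$, with masses $M,m_1,m_2$. In the $D^0$ rest frame the vector mesons have momentum $p$ and energies $E_{1,2}$. Define

$$
x=\frac{P_1\cdot P_2}{m_1m_2},\qquad y=\frac{E_1E_2}{m_1m_2},\qquad x>y>1 .
$$

Let $r$ be the part of $P_1-P_2$ orthogonal to $P$. In the standard covariant formalism [6,15] the amplitude is

$$
\mathcal M=a_S\,e_1\cdot e_2+a_PB_1\,\epsilon_{\mu\nu\alpha\beta}r^\mu P^\nu e_1^\alpha e_2^\beta+a_DB_2\,t_{\mu\nu}e_1^\mu e_2^\nu , \tag{1}
$$

where $t_{\mu\nu}=r_\mu r_\nu-\frac13r^2(g_{\mu\nu}-P_\mu P_\nu/M^2)$. The barrier factors are $B_1=(1+z)^{-1/2}$ and $B_2=(1+z/3+z^2/9)^{-1/2}$, with $z=p^2R^2$.

Introduce

$$
d=|d|e^{i\delta}=4p^2B_2\,\frac{a_D}{a_S},\qquad b=2MpB_1\left|\frac{a_P}{a_S}\right| . \tag{2}
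$$

Up to a common factor, the transversity amplitudes are (Appendix A 1)

$$
A_L=x-\tfrac23\,y\,d,\qquad A_\parallel=\sqrt2\left(1+\tfrac13d\right),\qquad |A_\perp|=\sqrt2\,b . \tag{3}
$$

The polarization fractions are $f_i=|A_i|^2/N$, with

$$
N=2+x^2+2b^2+\tfrac29(1+2y^2)|d|^2-\tfrac43(xy-1)\,\mathrm{Re}\,d . \tag{4}
$$

The last term shows that the covariant $S$ and $D$ waves interfere in the total rate. They therefore differ from the orthogonal waves

$$
S=\frac{A_L+\sqrt2A_\parallel}{\sqrt3},\qquad P=A_\perp,\qquad D=\frac{\sqrt2A_L-A_\parallel}{\sqrt3}, \tag{5}
$$

whose fractions we call $f_S$, $f_P=f_\perp$ and $f_D$.

For narrow resonances, Eq. (4) relates the fit fractions $F_\ell$ of the covariant waves to $b$ and $d$:

$$
\frac{F_P}{F_S}=\frac{2b^2}{2+x^2},\qquad \frac{F_D}{F_S}=\frac{2(1+2y^2)|d|^2}{9(2+x^2)} . \tag{6}
$$

Two bounds hold whatever the phases are. If $|d|\le d_0<3x/(2y)$ and $b\le b_0$, then

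$$
f_L\ge\frac{(x-\frac23yd_0)^2}{(x-\frac23yd_0)^2+2(1+\frac13d_0)^2+2b_0^2},\qquad
f_\perp\le\frac{2b_0^2}{2b_0^2+(x+2y)^2/(1+2y^2)} . \tag{7}
$$

The first is attained at $d=d_0$, $b=b_0$. The second holds for every $d$.

### B. The ω pole in the two-pion channel

The residue of a resonance pole factorizes into a production and a decay amplitude [16]. Near $s_\omega=m_\omega^2-im_\omega\Gamma_\omega$, the amplitude for $D^0\to\phi\,\pi^+\pi^-$ with polarization $i$ is thus

$$
\mathcal M_i(s)=\frac{g_{\omega\pi\pi}\,A_i(\phi\omega)}{s_\omega-s}+\text{terms regular at }s_\omega . \tag{8}
$$

Rotational invariance makes $g_{\omega\pi\pi}$ independent of $i$. This coupling contains both $\rho$–$\omega$ mixing and the direct decay. Ratios of the residues therefore equal ratios of the amplitudes seen through $\omega\to3\pi$.

In the LHCb model, wave $\ell$ carries the two-pion line shape $c_\ell\,[T_\rho(s)+\tilde c_\ell\,T_\omega(s)]$, where $T_\rho$ and $T_\omega$ are common to the three waves. Hence

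$$
a_\ell(\phi\rho^0)\propto c_\ell,\qquad a_\ell(\phi\omega)\propto c_\ell\,\tilde c_\ell . \tag{9}
$$

The mixing strength, its phase, the b.r. of $\omega\to\pi^+\pi^-$ and the normalization of $T_\omega$ all cancel in Eq. (2). The determination has no adjustable parameter.

### C. Short- and long-distance mechanisms

The following expectations serve only to interpret the results. Let $h=\sqrt2A_L/A_\parallel$. Factorization [3] gives

$$
h_{\rm SD}=x-\frac{2m_1m_2(x^2-1)}{(M+m_2)^2}\,\frac{A_2}{A_1}, \tag{10}
$$

where $m_1=m_\phi$ and $A_{1,2}$ are the $D\to V_2$ form factors. For $A_2/A_1\simeq1$ this is about $1.1$ in both channels. More generally, $h$ is real if FSIs and CP violation are absent.

One of the loops of Ref. [7] is $D^0\to K^{*+}K^{*-}\to\phi V$ with kaon exchange. It contributes equally to $V=\rho^0$ and $\omega$ in the nonet limit. For pointlike vertices, its absorptive part has

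$$
h_{\rm abs}=0.49 , \tag{11}
$$

independently of the couplings (Appendix A 2). This rescattering is mostly transverse. When it adds constructively, it lowers $f_L$ in both channels.

## III. RESULTS AND DISCUSSIONS

### A. Extraction scheme

Table I lists the input. The LHCb systematic errors include changes of the $\rho$ line shape, of the resonance parameters and of the amplitude model.

**TABLE I.** Parameters from Tables 2 and 4 of Ref. [11], with statistical and systematic errors. Momenta are in GeV and phases in radians. The last row is the $\omega$ share of each wave.

| | $S$ | $P$ | $D$ |
|---|---|---|---|
| $\lvert c_\ell\rvert$ | 1 | 0.160(11)(5) | 1.311(31)(18) |
| $\arg c_\ell$ | 0 | 0.28(7)(3) | 0.54(2)(2) |
| Fit fraction (%) | 23.82(38)(50) | 0.43(5)(3) | 2.29(8)(8) |
| $\lvert\tilde c_\ell\rvert$ | 0.114(4)(3) | 0.254(52)(18) | 0.162(32)(14) |
| $\arg\tilde c_\ell$ | 1.30(4)(4) | 1.32(19)(7) | 1.50(17)(6) |
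| $\omega$ share (%) | 1.42(11)(4) | 4.33(158)(52) | 0.71(27)(12) |

We use $R=1.21\ {\rm GeV}^{-1}$ [11] and the nominal masses $M=1.86484$, $m_\phi=1.01946$, $m_\omega=0.78266$ and $m_\rho=0.77526$ GeV [17]. Equations (2) and (9) then give Table II.

**TABLE II.** Kinematic factors and reduced amplitudes.

| | $p$ (GeV) | $x$ | $y$ | $\lvert d\rvert$ | $\delta$ | $b$ |
|---|---|---|---|---|---|---|
| $\phi\omega$ | 0.2378 | 1.1441 | 1.0732 | 0.416(92) | 0.74(19) | 0.304(71) |
| $\phi\rho^0$ | 0.2511 | 1.1623 | 1.0826 | 0.326(9) | 0.54(3) | 0.143(11) |

For $\phi\omega$, Eq. (3) yields

$$
A_L=0.924-0.201i,\qquad A_\parallel=\sqrt2\,(1.102+0.093i),\qquad N=3.527 .
$$

Errors follow from

$$
\Delta f_L=-0.104\,\frac{\Delta|d|}{|d|}+0.124\,\Delta\delta-0.027\,\frac{\Delta b}{b} . \tag{12}
$$

We do not have the covariance matrix and treat the entries of Table I as independent, which gives an error of $0.034$. Adding the contributions linearly gives $0.07$. To first order, no correlation matrix can produce a larger error.

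We have not verified Eq. (1) against the collaboration's code, so we test its normalization and its sign separately.

*Normalization.* With Table II, Eq. (6) predicts $F_P/F_S=0.056$ and $F_D/F_S=0.038$ for $\phi\omega$. The published fit fractions, multiplied by the $\omega$ shares, give $0.055$ and $0.048$. A factor of two in the definition of $r$ would have changed these ratios by factors of 4 and 16. The small $D$-wave excess has the sign expected from the low-mass tail of the $\omega$.

Taking $b$ and $|d|$ from the fit fractions avoids any assumption about normalization or barrier factors. It gives $f_L=0.242$ instead of $0.254$, and we include the difference as a systematic error.

*Sign.* A nonstandard sign of the $D$-wave tensor would replace $d$ by $-d$. It would give $f_L=0.51\pm0.04$ for $\phi\omega$ and $0.53$ for $\phi\rho^0$. That solution is $3.8\sigma$ from the BESIII value, while the standard one is $1.9\sigma$ from it. The direct measurement thus favors the standard sign by $\Delta\chi^2=11$, and we adopt it. The bounds (7), the smallness of $f_\perp$ and the similarity of the two channels hold for either sign.

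We do not quote the phase of $A_\perp$, which depends on a further convention.

### B. Polarization and partial-wave fractions

Our main result is

$$
\boxed{\,f_L(\phi\omega)=0.25\pm0.04,\qquad f_\parallel(\phi\omega)=0.69\pm0.04,\qquad f_\perp(\phi\omega)=0.05\pm0.02\,} \tag{13}
$$

The central value of $f_L$ lies at the edge of the BESIII 95% interval. Table III compares it with earlier work.

**TABLE III.** Fractions and relative phase. Our entries carry only the errors propagated from Table I and refer to nominal masses. In particular, the $\phi\rho^0$ entries are not averaged over the $\rho$ line shape.

| Channel | Source | $f_L$ | $f_\parallel$ | $f_\perp$ | $f_S$ | $f_D$ | $\arg(A_\parallel/A_L)$ |
|---|---|---|---|---|---|---|---|
| $\phi\omega$ | This work | 0.254(34) | 0.694(37) | 0.052(23) | 0.925(26) | 0.022(12) | 0.30(9) |
| | BESIII [5] | 0.00(13) | – | – | – | – | – |
| | Ref. [7] | 0.045 | – | – | – | – | – |
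| | Ref. [10] | 0.49(7) | 0.38(7) | 0.13 | 0.82 | 0.05 | – |
| $\phi\rho^0$ | This work | 0.278(4) | 0.710(4) | 0.012(2) | 0.978(2) | 0.010(1) | 0.176(10) |
| | Ref. [7] | 0.31 | 0.62 | 0.07 | 0.92 | 0.001 | – |
| | Ref. [10] | 0.49(7) | 0.38(7) | 0.13 | 0.81 | 0.05 | – |

We draw five conclusions.

**(I) The longitudinal amplitude of $\phi\omega$ does not cancel.** At the central values of $|d|$ and $b$, Eq. (7) gives $f_L>0.20$ for every phase. Raising both quantities by five times their errors, to $d_0=0.876$ and $b_0=0.659$, still gives

$$
f_L>0.059,\qquad f_\perp<0.21 . \tag{14}
$$

The whole range $0.036\le f_L\le0.056$ of Ref. [7] lies below this limit.

That work does not list partial waves for $\phi\omega$, but they can be constrained. Equation (5) gives $\sqrt3A_L=S+\sqrt2D$, and hence

$$
\sqrt{\mathcal B_S}\le\sqrt{3\mathcal B_L}+\sqrt{2\mathcal B_D}.
$$

Its $\phi\omega$ results are $\mathcal B_L=0.03\times10^{-3}$ and $\mathcal B=0.69\times10^{-3}$. If $\mathcal B_D$ is no larger than the $0.002\times10^{-3}$ it finds for $\phi\rho^0$, they require $f_\perp>0.8$. The data show instead that the $S$ wave dominates.

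**(II) The two channels are polarized alike.** We find

$$
f_L(\phi\omega)-f_L(\phi\rho^0)=-0.02\pm0.03 .
$$

No channel-dependent mechanism is needed for $f_L$. In $\phi\omega$, the diagonal terms contribute $f_S/3+2f_D/3=0.32$ to $f_L$, and $S$–$D$ interference contributes $-0.07$. A $D$ wave of only 1–2% takes both channels well below the threshold value. Both results lie about $2.9\sigma$ below those of Ref. [10].

The data nevertheless require FSIs. We obtain

$$
h(\phi\rho^0)=0.87-0.15i,\qquad h(\phi\omega)=0.82-0.25i ,
$$

whereas Eq. (10) gives a real value near $1.1$.

The loop of Eq. (11) is a natural candidate for part of this common shift. If the $K^{*+}K^{*-}$ amplitude is comparable to the $\phi V$ amplitudes, its absorptive part changes $h$ by about $0.1$ in modulus. This is only an estimate of size. We have not calculated the dispersive part or the other loops.

**(III) The same interference accounts for $\bar K^{*0}\rho^0$.** This channel also tests Eq. (3). BESIII reports covariant fit fractions $(F_S,F_P,F_D)=(6.5,\,2.3,\,7.9)\%$ and an $S$–$D$ phase difference $\delta=0.14$ [18]. The coherent sum is only $12.3\%$, well below the incoherent sum of $16.7\%$.

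Equations (3), (4) and (6) give

$$
\begin{aligned}
F_{\rm tot}&=F_S+F_P+F_D-\frac{4(xy-1)\sqrt{F_SF_D}\,\cos\delta}{\sqrt{(2+x^2)(2+4y^2)}},\\
F_L&=\left|\,x\sqrt{\frac{F_S}{2+x^2}}-y\,e^{i\delta}\sqrt{\frac{2F_D}{1+2y^2}}\,\right|^2 .
\end{aligned} \tag{15}
$$

With $x=1.494$ and $y=1.248$ we find $F_{\rm tot}=12.5\%$ and $f_L\simeq0.04$. This reproduces both the missing rate and the transverse polarization seen by MARK III. The opposite sign of $d$ would give $F_{\rm tot}=20.9\%$ and $f_L\simeq0.9$.

We assign no error here, because Eq. (15) neglects the widths and the symmetrization of the two $\pi^+$. The comparison does show that covariant fit fractions should not be identified with the orthogonal waves of Eq. (5).

**(IV) The LHCb data show no suppression of the $\phi\omega$ rate.** The $\rho$ share of the $S$ wave is $(92.55\pm0.54)\%$ [11]. With $\mathcal B(\omega\to\pi^+\pi^-)=(1.53\pm0.12)\%$ [17],

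$$
\frac{\mathcal B_S(\phi\omega)}{\mathcal B_S(\phi\rho^0)}=\frac{1.42}{92.55\times0.0153}=1.00\pm0.11 \tag{16}
$$

for the covariant $S$ waves. This is close to what internal emission predicts.

For the absolute rate we use $\mathcal B(D^0\to K^+K^-\pi^+\pi^-)=(2.47\pm0.11)\times10^{-3}$ and $\mathcal B(\phi\to K^+K^-)=(49.1\pm0.5)\%$ [17]. The other waves enter through $N/(2+x^2)=1.066$, so

$$
\mathcal B(\phi\omega)=\frac{2.47\times10^{-3}\times0.2382\times0.0142\times1.066}{0.491\times0.0153}=(1.19\pm0.15)\times10^{-3}. \tag{17}
$$

This is $2.9\sigma$ above the BESIII value. We cannot resolve the discrepancy, and the factor of two that Refs. [7,8] set out to explain needs experimental confirmation.

The discrepancy has little effect on Eq. (13). A common rescaling of the $\omega$ signal cancels exactly. Even if it were assigned entirely to the $S$ wave, by multiplying $\tilde c_S$ by $0.71$, we would obtain $f_L=0.21$ and $f_\perp=0.10$.

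**(V) Existing BESIII data can test the result.** Let $\chi$ be the azimuthal angle, about the decay axis, between the kaon direction and the normal to the $\omega\to3\pi$ decay plane. Then (Appendix A 1)

$$
2\langle\cos2\chi\rangle=f_\parallel-f_\perp=+0.64\pm0.05 . \tag{18}
$$

A solution with $f_\perp>0.8$ gives a value below $-0.6$. For uniform acceptance, the published yield of $196\pm29$ events [5] implies an error of roughly $\sqrt2\times29/196\simeq0.2$. That is enough to separate the two cases.

Since only $A_\perp$ is CP odd, we also predict a CP-even fraction of $0.95\pm0.02$ for $\phi\omega$. It can be measured with CP tags at the $\psi(3770)$.

## IV. SUMMARY

We have used the $\omega$ pole in $D^0\to K^+K^-\pi^+\pi^-$ to determine the polarization of $D^0\to\phi\omega$. The error on $f_L$ falls from $0.13$ to $0.04$. We also obtain what are, to our knowledge, the first values of $f_\parallel$, $f_\perp$ and $\arg(A_\parallel/A_L)$ from data.

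The resulting picture differs from that of Ref. [7]. The $\phi\omega$ and $\phi\rho^0$ channels have nearly the same polarization. In both, a dominant $S$ wave interferes with a small $D$ wave that carries a rescattering phase.

These conclusions rest on the LHCb amplitude model and its quoted errors. They do not amount to a calculation of the $D$ wave from QCD. A measurement of Eq. (18), together with a new determination of the $\phi\omega$ rate, would test them independently.

## APPENDIX A: TRANSITION AMPLITUDES

### 1. Transversity amplitudes and bounds

Take $P_1$ along $+z$, so that $r=(0,0,0,2p)$. The transverse polarization vectors are $\hat x$ and $\hat y$, and the longitudinal ones are

$$
e_1=\frac{(p,0,0,E_1)}{m_1},\qquad e_2=\frac{(-p,0,0,E_2)}{m_2}.
$$

In this frame

$$
t_{\mu\nu}e_1^\mu e_2^\nu=4p^2\left(e_{1z}e_{2z}-\tfrac13\mathbf e_1\cdot\mathbf e_2\right),\qquad
\epsilon_{\mu\nu\alpha\beta}r^\mu P^\nu e_1^\alpha e_2^\beta=\pm2Mp\,(\mathbf e_1\times\mathbf e_2)_z .
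$$

There are three nonvanishing cases.

- For longitudinal vectors, $e_1\cdot e_2=-x$ and the $D$-wave structure equals $\frac83p^2y$.
- For parallel transverse vectors, these two quantities are $-1$ and $-\frac43p^2$.
- For perpendicular transverse vectors, only the $P$-wave structure survives, with modulus $2Mp$.

Dividing by $-a_S$ and combining the two transverse directions gives Eq. (3). The sum of squared moduli is Eq. (4), and its diagonal terms give Eq. (6).

For Eq. (7), the triangle inequality gives $|A_L|\ge x-\frac23yd_0$ and $|A_\parallel|\le\sqrt2(1+d_0/3)$. Since $f_L$ increases with $|A_L|$ and decreases with $|A_\parallel|$ and $b$, the first bound follows.

For the second bound, Eq. (3) implies $A_L+\sqrt2\,yA_\parallel=x+2y$ for every $d$. The Cauchy–Schwarz inequality then gives

$$
|A_L|^2+|A_\parallel|^2\ge\frac{(x+2y)^2}{1+2y^2}.
$$

Finally, let $\theta_{1,2}$ be the polar angles of the two analyzing directions. With the phase convention absorbed in $A_\perp$, the decay amplitude is proportional to

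$$
A_L\cos\theta_1\cos\theta_2+\frac{\sin\theta_1\sin\theta_2}{\sqrt2}\left(A_\parallel\cos\chi+A_\perp\sin\chi\right).
$$

Integrating its squared modulus over $\cos\theta_{1,2}$ leaves $1+(f_\parallel-f_\perp)\cos2\chi$ plus a term in $\sin2\chi$. This gives Eq. (18).

### 2. Absorptive part of the kaon-exchange loop

Take a weak vertex $G\,g^{\mu\nu}$ for $D^0\to K^{*+}K^{*-}$. The strong $VVP$ vertices have the nonet couplings $g_\phi=g/\sqrt2$ and $g_\rho=g_\omega=g/2$, where $g=g_{\omega\rho\pi}$.

Let the on-shell $K^*$ that turns into the $\phi$ have momentum $k$, at an angle $\arccos c$ to the $\phi$. The exchanged kaon has four-momentum $l$, with

$$
m_K^2-l^2=\Lambda(1-ac),\qquad \Lambda=m_K^2-m_{K^*}^2-m_1^2+ME_1,\qquad a=\frac{2kp}{\Lambda} .
$$

The momentum terms of the $K^*$ polarization sums vanish against the Levi-Civita vertices. Up to a common sign, the product of those vertices is the determinant of scalar products between $(l,P_1,e_1)$ and $(l,P_2,e_2)$.

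Split $l$ into its components in and out of the plane of $P_1$ and $P_2$, and average over the azimuth. For longitudinal and for parallel transverse polarizations, the determinant becomes

$$
n_L=m_1m_2k^2(1-c^2),\qquad
n_T=\frac x2\,n_L+\left(\frac{Mp}2-kE_1c\right)\left(\frac{Mp}2-kE_2c\right).
$$

The two charge assignments contribute equally. With $A_T=A_\parallel/\sqrt2$, the two-body cut gives, up to a common phase,

$$
\mathrm{Abs}\,A_{L,T}=\frac{g_\phi g_VG\,k}{4\pi M\Lambda}\left\langle\frac{n_{L,T}}{1-ac}\right\rangle .
$$

The angular averages $I_j=\langle c^j/(1-ac)\rangle$ are

$$
I_0=\frac{\mathrm{artanh}\,a}{a},\qquad I_1=\frac{I_0-1}{a},\qquad I_2=\frac{I_1}{a}.
$$

For $\phi\omega$ we have $k=0.2726$ GeV, $\Lambda=0.3615\ {\rm GeV}^2$ and $a=0.3587$, so $(I_0,I_1,I_2)=(1.0465,\,0.1298,\,0.3617)$. The longitudinal and transverse averages are $0.0406$ and $0.0831\ {\rm GeV}^4$, whose ratio is Eq. (11). For the representative value $g=14\ {\rm GeV}^{-1}$, the absorptive parts have moduli $0.09|G|$ and $0.19|G|$.
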